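# A closed-form complete, globally hyperbolic spacetime whose wave operator is not essentially self-adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiński proved that the Klein–Gordon operator can fail to be essentially self-adjoint on a geodesically complete, globally hyperbolic spacetime diffeomorphic to $\mathbb R^4$. We give a one-page proof, using the real-analytic metric
$$-dt^2+dx^2+\cosh^2(e^t\sinh x)\,(dy_1^2+dy_2^2)$$
and one explicit test function. An independent appendix gives a short proof for Kamiński's original metrics.

## 1. Introduction

Let $(M,g)$ be a Lorentzian manifold with volume measure $\mu_g$. The d'Alembertian
$$\Box=-|\det g|^{-1/2}\,\partial_\mu\,|\det g|^{1/2}g^{\mu\nu}\partial_\nu$$
is symmetric on $C_c^\infty(M)\subset L^2(M,\mu_g)$. We prove the following.

**Theorem.** *On $\mathbb R^4$, with coordinates $t,x\in\mathbb R$ and $y\in\mathbb R^2$, let*
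$$g=-dt^2+dx^2+w^2\,|dy|^2,\qquad w=\cosh X,\qquad X=e^t\sinh x. \tag{1}$$
*Then:*

1. *$g$ is globally hyperbolic;*
2. *every geodesic of $g$ (timelike, null or spacelike) is complete;*
3. *$\Box$ is not essentially self-adjoint on $C_c^\infty(\mathbb R^4)\subset L^2(\mathbb R^4,\mu_g)$, and hence neither is $\Box+m^2$ for any $m\in\mathbb R$.*

### Previous results

The Laplacian of a complete Riemannian manifold is essentially self-adjoint; see [St]. In Lorentzian signature, essential self-adjointness is known for classes of static spacetimes [DS], non-trapping asymptotically Minkowski spacetimes [V, NT1, JMS], and asymptotically static spacetimes with compact Cauchy surfaces [NT2]. It can fail on closed Lorentzian surfaces [CL], but these are never globally hyperbolic.

The existence of a metric on $\mathbb R^4$ with properties 1–3 is due to Kamiński [K], and his is the only proof I know of. He uses a pp-wave whose profile is $-x^4$ plus infinitely many thin spikes, following a Schrödinger operator example in [RS]. The spikes reflect geodesics but let waves through. His global hyperbolicity step can also be deduced from a theorem of Flores and Sánchez [FS, Theorem 4.1].

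### What is new

The existence statement is Kamiński's. The metric (1), the mechanism behind it and the resulting proof are new. The two proofs compare as follows.

| | Proof in [K] | Proof in Section 2 |
|---|---|---|
| Metric | infinite sum of bumps with tuned positions, heights and widths | one analytic formula |
| Global hyperbolicity | cone estimates, a bootstrap bound on causal diamonds, strong causality | $w\ge1$ |
| Completeness | confinement between spikes | $\ddot t$ is bounded |
| Non-self-adjointness | Fourier transform, Liouville–Green error estimates, measurable assembly of deficiency vectors | one explicit function and one integral |

The tools are classical: the geodesic equations of a warped product [O, Ch. 7], conjugation by the square root of the volume density, and the boundary form of a symmetric operator [RS, §X.1]. The function $a$ in Step 4 is the usual Liouville–Green ansatz, but it satisfies an exact identity, so no asymptotic theory is needed.

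### Two standard facts

First, a spacetime is globally hyperbolic if and only if it has a Cauchy hypersurface [G]. So it suffices to find a hypersurface that every inextendible causal curve meets exactly once.

Second, let $P$ be a differential operator with smooth coefficients that is symmetric on $C_c^\infty\subset L^2$. Inner products are antilinear in the first variable.

> **(∗)** If some smooth $u$ satisfies $u\in L^2$, $Pu\in L^2$ and $\operatorname{Im}\langle u,Pu\rangle\neq0$, then $P$ is not essentially self-adjoint.

Indeed, integration by parts against test functions shows that $u\in D(P^*)$ and $P^*u=Pu$. If $P$ were essentially self-adjoint, then $P^*=\overline P$ would be symmetric and $\langle u,P^*u\rangle$ would be real.

## 2. Proof of the theorem

**Step 1: global hyperbolicity.** Time-orient $g$ by $\partial_t$. Since $w\ge1$, every causal curve satisfies $\dot x^2+|\dot y|^2\le\dot t^2$. It is therefore the graph of a 1-Lipschitz map $t\mapsto(x,y)$ on an interval. Such a map has a limit at any finite end of the interval, so for an inextendible curve the interval is $\mathbb R$. Hence $\{t=0\}$ is a Cauchy hypersurface.

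**Step 2: completeness.** Along an affinely parametrized geodesic, the quantities
$$p=w^2\dot y,\qquad E=-\dot t^2+\dot x^2+w^2|\dot y|^2$$
are constant. Since $X_t=X$, the Euler–Lagrange equation for $t$ reads
$$\ddot t=-w\,w_t\,|\dot y|^2=-|p|^2\,\frac{X\sinh X}{\cosh^3X}.$$
Because $|X|\le|\sinh X|\le\cosh X$, we get $|\ddot t|\le|p|^2$. On any bounded parameter interval, $\dot t$ is therefore bounded, and so is
$$\dot x^2+|\dot y|^2\le E+\dot t^2 .$$
Position and velocity thus stay in a compact set on bounded intervals, so the geodesic extends to all of $\mathbb R$.

**Step 3: removing the density.** We have $\mu_g=w^2\,dt\,dx\,dy$ and
$$\Box=w^{-2}\big(\partial_t\,w^2\partial_t-\partial_x\,w^2\partial_x-\Delta_y\big).$$
The map $u\mapsto u/w$ is unitary from $L^2(\mathbb R^4,dt\,dx\,dy)$ onto $L^2(\mathbb R^4,\mu_g)$, and it maps $C_c^\infty$ onto itself. So it suffices to show that $Pu:=w\,\Box(u/w)$ is not essentially self-adjoint for Lebesgue measure.

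For $\partial=\partial_t$ or $\partial_x$,
$$w^{-1}\partial\big(w^2\partial(u/w)\big)=\partial^2u-\frac{\partial^2w}{w}\,u .$$
Since $X_{tt}=X_{xx}$ and $X_t^2-X_x^2=-e^{2t}$, the chain rule gives
$$w_{tt}-w_{xx}=-e^{2t}w. \tag{2}$$
Therefore
$$P=\partial_t^2+e^{2t}-\partial_x^2-w^{-2}\Delta_y. \tag{3}$$

**Step 4: the test function.** Choose a smooth $a:\mathbb R\to\mathbb C$ with $a(t)=0$ for $t\le-1$ and
$$a(t)=\exp\big(-t/2+ie^t\big)\qquad\text{for }t\ge0.$$
For $t\ge0$ we have $|a|^2=e^{-t}$ and $a'=(-\tfrac12+ie^t)a$, so
$$a''+e^{2t}a=\tfrac14a,\qquad \operatorname{Im}(\bar aa')=1 .$$
In particular, $a$ and $a''+e^{2t}a$ belong to $L^2(\mathbb R)$.

Take a real $f\in C_c^\infty(\mathbb R^3)$ with $\int f^2=1$, and put $u=a(t)f(x,y)\in L^2(\mathbb R^4)$. By (3),
$$Pu=(a''+e^{2t}a)\,f-a\,\big(f_{xx}+w^{-2}\Delta_yf\big).$$
This is in $L^2(\mathbb R^4)$ because $w\ge1$. Since $f$ and $w$ are real,
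$$\operatorname{Im}(\bar u\,Pu)=f^2\operatorname{Im}(\bar aa'')=f^2\,\frac{d}{dt}\operatorname{Im}(\bar aa').$$
Integrating over $\mathbb R^4$ gives $\operatorname{Im}\langle u,Pu\rangle=1$. By (∗), $P$ is not essentially self-adjoint. ∎

## 3. Remarks

**Why the example works.** Geodesics feel $w$ only through the bounded potential $|p|^2w^{-2}$. Waves also feel the potential $(w_{xx}-w_{tt})/w$, which comes from the volume density. By (2) this equals $e^{2t}$, which is strong enough to carry a nonzero flux to $t=+\infty$ with finite $L^2$ norm. In Riemannian signature, the same conjugation always produces a nonnegative operator. In Lorentzian signature there is no such constraint.

**Every dimension $n\ge3$.** Take $y\in\mathbb R^{n-2}$ and $g=-dt^2+dx^2+w^\alpha|dy|^2$, where $\alpha=4/(n-2)$. Step 1 is unchanged. In Step 2, $p=w^\alpha\dot y$ is constant and
$$\ddot t=-\frac\alpha2\,|p|^2\,\frac{X\tanh X}{\cosh^\alpha X}$$
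is again bounded. The volume density is still $w^2$, so Steps 3 and 4 hold with $w^{-\alpha}\Delta_y$ in place of $w^{-2}\Delta_y$.

**Both deficiency indices are infinite.** For each fixed $t$, the operator $\partial_x^2+w^{-2}\Delta_y$ is symmetric on $C_c^\infty(\mathbb R^3)$. So Step 4 gives $\operatorname{Im}\langle af,P^*(af)\rangle=\|f\|^2$ for every complex $f\in C_c^\infty(\mathbb R^3)$.

By von Neumann's decomposition [RS, §X.1], each $u\in D(P^*)$ is uniquely $u_0+u_++u_-$ with $u_0\in D(\overline P)$ and $P^*u_\pm=\pm iu_\pm$. Moreover,
$$\operatorname{Im}\langle u,P^*u\rangle=\|u_+\|^2-\|u_-\|^2 .$$
Hence the linear map $f\mapsto(af)_+$ is injective, and $\ker(P^*-i)$ is infinite-dimensional. Complex conjugation gives the same for $\ker(P^*+i)$.

## Appendix. Kamiński's original metrics

Nothing above depends on this appendix. Its purpose is to recover the results of [K] for the specific metrics used there,
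$$g_V=-V(x)\,d\eta^2+2\,d\eta\,d\zeta+dx^2+dy^2,\qquad(\eta,\zeta,x,y)\in\mathbb R^4 .$$

**Proposition.** *Let $V=-x^4+W$, with $W$ smooth, real and even. Assume that*

- (a) $\sup V=+\infty$;
- (b) $V\le b$, *where* $b(x)=K\sqrt{1+x^2}$ *for some* $K\ge1$;
- (c) $\int_1^\infty|W|\,x^{-2}\,dx<\infty$.

*Then $g_V$ has properties 1–3 of the Theorem.*

In [K], $W\ge0$ is a sum of disjoint spikes and their mirror images. The $n$-th spike is supported in $[x_n,x_n+\epsilon_n]$, where $x_n=\frac12(n+1)+\frac32\sqrt{n+1}$, $\epsilon_n<\frac12$ and $\sum\epsilon_nn^2<\infty$. The maximum of $V$ on this spike is $n+1\le2x_n$. This gives (a), and also (b) with $K=2$. On the same spike $W/x^2=O(n^2)$, which gives (c). So the Proposition covers all the metrics of [K].

**Proof.**

*Completeness* (as in [K]). Along a geodesic, the quantities $\dot\eta$, $\dot y$, $\dot\zeta-V\dot\eta$ and $\dot x^2+V\dot\eta^2$ are constant. If $\dot\eta=0$, the velocity is bounded. If $\dot\eta\ne0$, then $V(x)$ is bounded above along the geodesic. By (a) and evenness, $x$ stays in a bounded interval, so the velocity is again bounded. In both cases the geodesic is complete.

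*Global hyperbolicity.* We show that the level sets of
$$\tau=\eta\,b(x)+K^2\eta^3-\zeta$$
are Cauchy hypersurfaces. Along a causal curve $\gamma$, put
$$A=b+3K^2\eta^2\ge\max(1,V),\qquad \ell=A\dot\eta-\dot\zeta .$$
Causality gives $\dot x^2+\dot y^2+2\dot\eta\dot\zeta\le A\dot\eta^2$, which is equivalent to
$$A(\dot x^2+\dot y^2)+\dot\zeta^2\le\ell^2 .$$
Hence $|\dot\eta|=|\ell+\dot\zeta|/A\le2|\ell|$, and the Euclidean speed satisfies $|\dot\gamma|\le3|\ell|$.

Next, $\dot\tau=\ell+\eta b'\dot x$, and $(\eta b'\dot x)^2\le K^2\eta^2\dot x^2\le\ell^2/3$. So $|\dot\tau|\ge|\ell|/3\ge|\dot\gamma|/9$. Thus $d\tau$ defines a time orientation, and causal curves parametrized by $\tau$ are 9-Lipschitz. As in Step 1, $\tau$ takes every real value exactly once on each inextendible causal curve.

*Non-self-adjointness.* Here the volume measure is Lebesgue measure and
$$\Box=-2\partial_\eta\partial_\zeta-V\partial_\zeta^2-\partial_x^2-\partial_y^2 .$$
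For $p\in[1,2]$, let $\psi_p$ solve $\psi_p''=p^2V\psi_p$ with $\psi_p(0)=1$ and $\psi_p'(0)=i$. Constancy of the Wronskian gives $\operatorname{Im}(\bar\psi_p\psi_p')=1$.

For $x\ge1$, make the Liouville substitution $s=x^3/3$, $v=x\psi_p$. It gives
$$v_{ss}+p^2v=rv,\qquad r=p^2Wx^{-4}-2x^{-6}.$$
Since $ds=x^2dx$, assumption (c) bounds $\int|r|\,ds$ uniformly in $p$. The energy $F=|v_s|^2+p^2|v|^2$ satisfies $F_s\le|r|F$, and its value at $x=1$ is continuous in $p$. Gronwall's inequality therefore gives
$$|\psi_p(x)|\le C/x\qquad(x\ge1,\ 1\le p\le2). \tag{4}$$

Choose a smooth real $\chi$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. Put $\phi_p=\chi\psi_p$, and define the smooth functions
$$U(\zeta,x)=\frac1{\sqrt{2\pi}}\int_1^2e^{ip\zeta}\phi_p(x)\,dp,\qquad G=-VU_{\zeta\zeta}-U_{xx}.$$
By (4) and Plancherel's theorem, $U,U_\zeta\in L^2(\mathbb R^2)$. Also $G\in L^2(\mathbb R^2)$, because $p^2V\phi_p-\phi_p''$ is continuous in $(p,x)$ and vanishes for $x\notin[1,2]$.

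Take a real $f\in C_c^\infty(\mathbb R^2)$ with $\int f^2=1$, and put $u=f(\eta,y)\,U(\zeta,x)$. Then $u$ and
$$\Box u=fG-2f_\eta U_\zeta-f_{yy}U$$
are in $L^2(\mathbb R^4)$. Since $\int ff_\eta=0$ and $\int ff_{yy}$ is real,
$$\operatorname{Im}\langle u,\Box u\rangle=\operatorname{Im}\langle U,G\rangle=-\int_1^2\!\!\int_{\mathbb R}\frac{d}{dx}\operatorname{Im}(\bar\phi_p\phi_p')\,dx\,dp=-1 .$$
By (∗), $\Box$ is not essentially self-adjoint. ∎
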